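# A short proof that classical seaweed Lie algebras have Richardson elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every seaweed subalgebra of a classical Lie algebra has a Richardson element. This is due to Jensen, Su and Yu in type A and to Jensen and Su in types B, C and D. Both proofs use rigid modules over quasi-hereditary algebras. We deduce all four types from Richardson's theorem for parabolic subalgebras by one induction, using only basic facts about roots and the Jordan normal form.

## 1. Introduction

Let $\mathfrak g$ be the Lie algebra of a connected complex reductive group $G$. A *seaweed* in $\mathfrak g$ is a subalgebra $\mathfrak q=\mathfrak p\cap\mathfrak p'$, where $\mathfrak p,\mathfrak p'$ are the Lie algebras of parabolic subgroups $P,P'$ and $\mathfrak p+\mathfrak p'=\mathfrak g$ [DK, P]. Its *nilpotent radical* $\mathfrak n$ is the Lie algebra of the unipotent radical of $P\cap P'$. An element $x\in\mathfrak n$ is a *Richardson element* if $[\mathfrak q,x]=\mathfrak n$. Equivalently, its orbit under $P\cap P'$ is open in $\mathfrak n$.

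**Theorem.** *If all simple factors of $\mathfrak g$ are of type A, B, C or D, then every seaweed in $\mathfrak g$ has a Richardson element.*

Beyond textbook structure theory, we quote only the following result, which is also used in [JS].

**Richardson's theorem** [R]. *Every parabolic subalgebra of a complex semisimple Lie algebra has a Richardson element.*

**Previous work.** Duflo and Panyushev asked whether Richardson's theorem extends to seaweeds. Jensen, Su and Yu [JSY] proved that it does in type A. They constructed rigid $\Delta$-filtered modules over a quasi-hereditary quotient of the path algebra of a double quiver, extending [BHRR]. They also checked the simple Lie algebras of rank at most 7 by computer and found a counterexample in $E_8$.

Types B, C and D are the main theorem of Jensen and Su [JS], and theirs is the only proof I know. It uses the type A theorem, the explicit modules behind it, and an analysis of their endomorphism rings. One configuration in type D needs a further explicit construction.

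**What is new.** The contribution is a simpler proof. I keep two ideas from the earlier work: cutting a seaweed along a block of its Levi factor [JSY, JS], and comparing it with a subalgebra of a classical Lie algebra of another rank [JS, §2.3].

Jensen and Su cut near the special end of the Dynkin diagram. They must then determine the stabiliser, on the common block, of a Richardson element of an arbitrary type A *seaweed*, and build a parabolic that matches it exactly. We cut near the other end, so the piece removed is only a *parabolic* of $\mathfrak{gl}_N$. Its stabiliser is the centraliser of one nilpotent matrix. We replace this piece by a parabolic of the opposite orientation with block sizes $1,\dots,1,2,3,\dots,d$, and use induction. An inclusion of stabilisers on the common block is all that is needed.

As a result, no quivers or explicit constructions of Richardson elements of seaweeds are needed, and type A is proved along with the other types. The special configuration in type D reduces to the fact that the diagonal torus has a dense orbit in $\mathbb C^d$. Unlike the quiver method, the argument does not supply normal forms.

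## 2. Labelled diagrams

Fix opposite Borel subgroups $B,B^-$ of $G$, with Cartan subalgebra $\mathfrak h$ and simple roots $\Delta$. We identify $\Delta$ with the Dynkin diagram. The *support* of a root is the set of simple roots occurring in it, and it is connected. For $S\subseteq\Delta$, let $\Phi_S^+$ and $\Phi_S^-$ be the positive and negative roots with support in $S$. Every seaweed is conjugate to a standard one [P]:

$$\mathfrak q_{S,T}=\mathfrak h\oplus\bigoplus_{\alpha\in\Phi_S^+\cup\Phi_T^-}\mathfrak g_\alpha .$$

Indeed, we may assume $P\supseteq B$ and $P'=gRg^{-1}$ with $R\supseteq B^-$. The double cosets $PgR$ and $PR$ are both open in $G$, hence equal. So we may take $g\in P$ and conjugate by $g^{-1}$.

The algebra $\mathfrak q_{S,T}$ lies in the Levi subalgebra with simple roots $S\cup T$. It is the direct sum of the centre of that Levi subalgebra and one standard seaweed for each connected component of $S\cup T$. Connected subdiagrams of classical diagrams are classical. So it suffices to prove the Theorem when $\Delta$ is connected and $S\cup T=\Delta$.

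Label the nodes of $S\setminus T$ by $+$, those of $T\setminus S$ by $-$, and those of $S\cap T$ by $0$. Call a node *signed* if its label is not $0$. In this way any labelled Dynkin diagram $\Delta$, connected or not, defines a seaweed $\mathfrak q_\Delta$ in a semisimple Lie algebra $\mathfrak g_\Delta$. Its nilpotent radical $\mathfrak n_\Delta$ is the sum of those of its root spaces whose support contains a signed node. The following facts are immediate.

* A node labelled $+$ occurs only in positive roots of $\mathfrak q_\Delta$, and a node labelled $-$ only in negative ones. In particular, no root of $\mathfrak q_\Delta$ has both signs in its support.
* If at most one sign occurs in $\Delta$, then $\mathfrak q_\Delta$ is parabolic.
* Reversing all signs gives an isomorphic seaweed, by the Chevalley involution.

A subset $I\subseteq\Delta$ is itself a labelled diagram, and $\mathfrak g_I\subseteq\mathfrak g_\Delta$. A *neighbour* of $I$ is a node outside $I$ that is joined to a node of $I$. Call $I$ *closed* if all its neighbours are signed.

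For closed $I$, define a linear map $\rho_I:\mathfrak q_\Delta\to\mathfrak q_I$ as follows. It is the identity on root spaces with support in $I$ and zero on the other root spaces. On Cartan subalgebras it is the restriction $\mathbb C^\Delta\to\mathbb C^I$, where the simple roots serve as coordinates.

The map $\rho_I$ is a Lie algebra homomorphism. To see this, note that the coefficient of a signed node cannot cancel in a sum of two roots of $\mathfrak q_\Delta$. So the root spaces of $\mathfrak q_\Delta$ that involve a neighbour of $I$ span an ideal. The quotient is $\mathfrak q_\Delta\cap\mathfrak l$, where $\mathfrak l$ is the Levi subalgebra obtained by deleting the neighbours of $I$. Now $\mathfrak g_I$ is a direct factor of $\mathfrak l$, and $\rho_I$ is the quotient map followed by projection to this factor.

## 3. Two lemmas

Suppose that $\Delta=I\cup J$, where $I$ and $J$ are closed and all nodes of $K=I\cap J$ are labelled $0$. Then $K$ is closed and $\mathfrak q_K=\mathfrak g_K$. We allow $K=\emptyset$, in which case $\mathfrak g_K=0$. For $x\in\mathfrak n_I$, put

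$$\mathfrak c_I(x)=\rho_K\big(\{u\in\mathfrak q_I:[u,x]=0\}\big)\subseteq\mathfrak g_K ,$$

and define $\mathfrak c_J(y)$ for $y\in\mathfrak n_J$ in the same way. Consider the following condition.

> $(*)$ There are Richardson elements $x$ of $\mathfrak q_I$ and $y$ of $\mathfrak q_J$ with $\mathfrak c_I(x)+\mathfrak c_J(y)=\mathfrak g_K$.

**Lemma 1.**

(a) *If $\mathfrak q_\Delta$ has a Richardson element, then $(*)$ holds.*

(b) *The converse is true if all neighbours of $I$ are labelled $+$ and all neighbours of $J$ are labelled $-$.*

*Proof.* Let $\rho=(\rho_I,\rho_J):\mathfrak q_\Delta\to\mathfrak q_I\oplus\mathfrak q_J$. Let $\delta:\mathfrak q_I\oplus\mathfrak q_J\to\mathfrak g_K$ be the surjective linear map $(u,v)\mapsto\rho_Ku-\rho_Kv$. Looking at the Cartan subalgebras and at each root space separately, we see that

$$\rho(\mathfrak q_\Delta)=\ker\delta,\qquad \rho(\mathfrak n_\Delta)=\mathfrak n_I\oplus\mathfrak n_J .$$

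Take $z\in\mathfrak n_\Delta$, write $\rho(z)=(x,y)$, and define

$$\varphi:\mathfrak q_I\oplus\mathfrak q_J\to\mathfrak n_I\oplus\mathfrak n_J,\qquad \varphi(u,v)=([u,x],[v,y]).$$

Then $\rho([\mathfrak q_\Delta,z])=\varphi(\ker\delta)$. This space equals $\mathfrak n_I\oplus\mathfrak n_J$ if and only if $\varphi$ is onto and $\ker\varphi+\ker\delta=\mathfrak q_I\oplus\mathfrak q_J$. The first condition says that $x$ and $y$ are Richardson. The second says that $\delta(\ker\varphi)=\mathfrak c_I(x)+\mathfrak c_J(y)$ is all of $\mathfrak g_K$. This proves (a), and it proves the converse whenever $\rho$ is injective.

The kernel of $\rho$ is spanned by the root spaces of $\mathfrak q_\Delta$ whose support lies in neither $I$ nor $J$. Such a support is connected and meets both $I$ and its complement, so it contains a neighbour of $I$. Likewise it contains a neighbour of $J$. Under the hypothesis of (b) it would contain both signs, which is impossible. ∎

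Now let $I$ be a labelled diagram of type $A_{N-1}$ in which at most one sign occurs. Then $\mathfrak q_I$ consists of block triangular $N\times N$ matrices modulo scalars, and the signed nodes mark the divisions between the blocks. Fix a diagonal block, of size $d$. It corresponds to a closed string $K$ of $d-1$ nodes labelled $0$, and $\rho_K$ extracts this block modulo scalars. Define $\mathfrak c_I(x)$ as above.

**Lemma 2.**

(a) *For every Richardson element $x$ of $\mathfrak q_I$, the algebra $\mathfrak c_I(x)$ contains a Cartan subalgebra of $\mathfrak g_K$.*

(b) *If the block is the last one, then every Borel subalgebra of $\mathfrak g_K$ is contained in $\mathfrak c_I(x)$ for some Richardson element $x$.*

(c) *If the block is the last one and the list of block sizes ends with $1,2,\dots,d$, then for every Richardson element $x$ the algebra $\mathfrak c_I(x)$ is contained in a Borel subalgebra of $\mathfrak g_K$.*

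Statements like (b) are obtained from quiver representations in [JS, §4]. We argue directly.

*Proof.* Applying $u\mapsto-u^{\mathsf T}$ if necessary, assume that the matrices are block lower triangular. They form the stabiliser $\mathfrak p\subseteq\mathfrak{gl}(V)$ of a flag

$$0=V_0\subset V_1\subset\dots\subset V_m=V=\mathbb C^N .$$

The diagonal blocks are the $\mathfrak{gl}(V_k/V_{k-1})$, and the last one is $\mathfrak{gl}(V_1)$. Let $P\subseteq GL(V)$ be the stabiliser of the flag, and let $\mathfrak n=\{x: xV_k\subseteq V_{k-1}\text{ for all }k\}$.

Let $x\in\mathfrak n$ be any Richardson element; one exists by Richardson's theorem. Let $E$ be its centraliser in $\mathfrak{gl}(V)$. For $e\in E$ and $u\in\mathfrak p$ we have $\operatorname{tr}(e[u,x])=\operatorname{tr}(u[x,e])=0$. This gives the well-known inclusion

$$E\subseteq[\mathfrak p,x]^\perp=\mathfrak n^\perp=\mathfrak p .$$

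Thus every matrix commuting with $x$ preserves the flag, and $\mathfrak c_I(x)$ is the image of $E$ in the chosen block, modulo scalars. Decompose $V=W_1\oplus\dots\oplus W_r$ into Jordan blocks for $x$, with $\dim W_1\ge\dots\ge\dim W_r$.

(a) The projections onto the $W_a$ lie in $E$, so they preserve the flag. Hence

$$V_k/V_{k-1}=\bigoplus_a\,(V_k\cap W_a)/(V_{k-1}\cap W_a).$$

Each summand has dimension at most one, because $x$ maps $V_k\cap W_a$ into $V_{k-1}\cap W_a$ with kernel of dimension at most one. So, in a suitable basis of $V_k/V_{k-1}$, the projections span all diagonal matrices.

(b) Since $V_1\subseteq\ker x$, the case $k=1$ shows that $V_1$ is the sum of some of the lines $L_a=W_a\cap\ker x$. For $a\le b$ there is an embedding $W_b\to W_a$ commuting with $x$, and it maps $L_b$ onto $L_a$. Extended by zero on the other Jordan blocks, it lies in $E$. So the image of $E$ in $\mathfrak{gl}(V_1)$ contains all upper triangular matrices in some basis. Since $P\to GL(V_1)$ is onto, conjugating $x$ by $P$ moves this Borel subalgebra to any other.

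(c) Here $\dim V_k/V_{k-1}=d+1-k$ for $1\le k\le d$. Consider the elements of $\mathfrak n$ that induce injections $V_k/V_{k-1}\to V_{k-1}/V_{k-2}$ for all $2\le k\le d$. They form a nonempty open $P$-stable set, which must contain the dense orbit, and hence $x$. Therefore $\dim x^{k-1}V_k=d+1-k$ for $1\le k\le d$, and

$$V_1\supset xV_2\supset x^2V_3\supset\dots\supset x^{d-1}V_d\supset0$$

is a complete flag in $V_1$. It is preserved by $E$. ∎

## 4. Proof of the Theorem

Let $\Delta$ be a connected labelled diagram of classical type, with nodes numbered $1,\dots,n$ as in Bourbaki. Thus $1,\dots,n-1$ form a path of type $A_{n-1}$. The node $n$ is joined to $n-1$ in types A, B and C, and to $n-2$ in type D.

Let $j$ be least such that both signs occur in $\{1,\dots,j\}$, and put $j=n+1$ if there is no such number. **We use induction on $n-j$, for all ranks $n$ at once.** If $j=n+1$, then $\mathfrak q_\Delta$ is parabolic and Richardson's theorem applies.

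Let $j\le n$. After reversing the signs if necessary, $j$ is labelled $+$. Then

$$I=\{1,\dots,j-1\}$$

is of type A and carries only the labels $-$ and $0$. Let $i$ be its last node labelled $-$.

We may assume that *all neighbours of $I$ are labelled $+$*. This can fail only in type D, when $j=n-1$ and $n$ is not labelled $+$. In that case, exchanging the numbers of the nodes $n-1$ and $n$ increases $j$, and the induction hypothesis applies.

**Case 1: $\Delta$ is not of type D, or $i\ne n-1$.** Put

$$J=\{i+1,\dots,n\},\qquad K=I\cap J=\{i+1,\dots,j-1\},\qquad d=j-i .$$

The only neighbour of $J$ is $i$, which is labelled $-$. So by Lemma 1(b) it suffices to prove $(*)$. The string $K$ corresponds to the last block of $\mathfrak q_I$, which has size $d$.

Form a labelled diagram $\Delta'=I'\cup J$ in the same classical series as follows. Prolong the path $I$ beyond the node $1$ to a path $I'$ with $|I'|+1\ge d(d+1)/2$. Keep the labels on $J$. Label the nodes of $I'\setminus K$ afresh with $+$ and $0$, so that $\mathfrak q_{I'}$ has block sizes

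$$1,\dots,1,2,3,\dots,d .$$

(If $d=1$, all blocks have size $1$.) The last block still corresponds to $K$, and $i$ is now labelled $+$. So $I'$ and $J$ are closed in $\Delta'$, and $I'\cap J=K$.

In $\Delta'$, no node up to and including the old node $j$ is labelled $-$. So the induction parameter of $\Delta'$ is smaller than $n-j$, and $\mathfrak q_{\Delta'}$ has a Richardson element. By Lemma 1(a), there are Richardson elements $x'$ of $\mathfrak q_{I'}$ and $y$ of $\mathfrak q_J$ with

$$\mathfrak c_{I'}(x')+\mathfrak c_J(y)=\mathfrak g_K .$$

By Lemma 2(c) for $I'$ and Lemma 2(b) for $I$, there are a Borel subalgebra $\mathfrak b$ of $\mathfrak g_K$ and a Richardson element $x$ of $\mathfrak q_I$ with

$$\mathfrak c_{I'}(x')\subseteq\mathfrak b\subseteq\mathfrak c_I(x).$$

Hence $\mathfrak c_I(x)+\mathfrak c_J(y)=\mathfrak g_K$, which proves $(*)$.

**Case 2: $\Delta$ is of type D and $i=n-1$, so $j=n$.** Let $K$ be the longest string of nodes labelled $0$ in $\{1,\dots,n-2\}$ that ends at $n-2$; it may be empty. It corresponds to the penultimate block of $\mathfrak q_I$, of size $d=|K|+1$. Put $J=K\cup\{n\}$. Then $I\cup J=\Delta$, $I\cap J=K$, and all neighbours of $J$ are labelled $-$. So again it suffices to prove $(*)$.

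The diagram $J$ has type $A_d$, and $\mathfrak q_J$ is block upper triangular with block sizes $d,1$. Thus $\mathfrak n_J=\mathbb C^d$, and an element with diagonal blocks $(u,\lambda)$ acts by $y\mapsto uy-\lambda y$. So every $y\neq0$ is Richardson, and $\mathfrak c_J(y)$ is the stabiliser of the line $\mathbb Cy$ in $\mathfrak g_K=\mathfrak{gl}_d/\mathbb C$.

Let $x$ be a Richardson element of the parabolic $\mathfrak q_I$. By Lemma 2(a), $\mathfrak c_I(x)$ contains all diagonal matrices in some basis of $\mathbb C^d$. Let $y$ be the sum of these basis vectors. For each $u\in\mathfrak{gl}_d$ there is a diagonal matrix $t$ with $ty=uy$. The decomposition $u=t+(u-t)$ shows that $\mathfrak c_I(x)+\mathfrak c_J(y)=\mathfrak g_K$. This proves $(*)$ and completes the induction. ∎

**Example.** In type C, the diagram $({-}\,0\,0\,{+}\,0\,{-})$ has $i=1$, $j=4$ and $d=3$. Case 1 replaces it by $({+}\,0\,{+}\,0\,0\,{+}\,0\,{-})$. After reversing signs, a second step with $d=2$ gives $({+}\,{+}\,{+}\,{+}\,{+}\,{+}\,0\,{+})$, a parabolic in $C_8$.

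**Remark.** The induction needs the diagram to remain of finite type when it is prolonged. This is why it does not apply to $E_8$, where the statement is false [JSY].
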